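\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Homogenization at the rate of the ergodic theorem]{The Rate of Stochastic Homogenization\\ Is the Rate of the Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

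\begin{abstract}
We determine the algebraic rate of homogenization for linear elliptic equations and systems with stationary coefficients, assuming neither mixing nor a functional inequality. To a stationary random field we attach the exponent $\beta$ with which the ergodic theorem holds for its smooth quasi-local observables. We prove that averages of the gradient and the flux of the corrector converge with exponent at least $\beta$, at any ellipticity contrast, and with exponent exactly $\beta$ for generic media built from the field. A representative volume element (RVE) method attains this exponent in every dimension, and the boundary layer corrector decays with its half-space analogue. As applications we find the sharp exponent for smooth Gaussian media with arbitrary spectral measure and for Poisson fibres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a stationary, ergodic and uniformly elliptic coefficient field $a$ on $\R^d$, the operator $-\nabla\cdot a(\tfrac\cdot\eps)\nabla$ converges to an operator $-\nabla\cdot\bar a\nabla$ with constant coefficients \cite{Ko2,PV}. The proof applies the ergodic theorem to the pair
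\begin{equation}\label{corr}
J=(\nabla\phi,\,a(\xi+\nabla\phi)),\qquad -\nabla\cdot a(\xi+\nabla\phi)=0,
\end{equation}
where $\phi$ is the corrector in the direction $\xi$. The growth of the corrector, the error of the two-scale expansion, the decay of boundary layers and the size of a representative volume all depend on how fast the spatial averages of $J$ converge. A rate in the ergodic theorem for simple functions of $a$ gives no direct information on this, because $J$ is nonlinear and nonlocal in $a$. We show that the two rates nevertheless have the same exponent.

\head{Quantified ergodicity in homogenization.}
The first algebraic rate for random media is due to Yurinskii \cite{Yu}. Optimal rates have since been obtained in three separate settings. Following Naddaf and Spencer \cite{NS}, Gloria, Neukamm and Otto assume a functional inequality \cite{GO1,GNO}. Following Armstrong and Smart \cite{AS}, the works \cite{AKM,GO2} assume a finite range of dependence. Armstrong and Kuusi \cite{AK} cover both of these settings by a concentration condition for sums. The third setting is that of almost periodic media, which are not mixing and are treated by other methods \cite{Ko1,AGK}.

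These hypotheses are sufficient conditions, and they leave open which property of the ensemble determines the rate. In materials science, the variance of an apparent property is commonly modelled on that of an ergodic average such as the volume fraction \cite{Ka,DFJ}. This suggests that the ergodic theorem alone should decide.

\head{The homogenization exponent equals the ergodic exponent.}
We consider observables $f(\omega)$ of a stationary field $\omega$ whose derivatives of each order are summable over the unit cells of $\R^d$. This class makes no reference to an equation. Let $\beta(\omega)$ be the supremum of the $\gamma$ such that, for each observable, averages on scale $L$ converge like $L^{-\gamma}$ in all stochastic moments. Let $\alpha(a)$ be the same exponent for $J$. Theorem~\ref{thm1} shows that for \emph{every} bounded stationary field
\begin{equation}\label{identity}
\min\big\{\alpha(a):\ a(x)=A(\omega(\cdot+x)),\ A\text{ an elliptic matrix of observables}\big\}=\beta(\omega).
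\end{equation}
The minimum is attained by generic scalar media. In particular, all media built from $\omega$ homogenize at an algebraic rate if and only if $\beta(\omega)>0$.

\head{Boundary layers and representative volume elements.}
Our starting point is the work of Bella, Fischer, Josien and Raithel \cite{BFJR}, which rests on the regularity theory of \cite{BFJR2}. For $d\ge3$, under a spectral gap inequality and a H\"older condition, they prove that the gradient of the half-space boundary layer corrector decays with any exponent below $d/2$. They deduce that an oversampled RVE method converges with any exponent below $\min\{d/2,2\}$.

Theorem~\ref{thm2} bounds the boundary layer by a half-space ergodic exponent. It yields both their exponent $d/2$ and the superpolynomial decay found by G\'erard-Varet and Masmoudi \cite{GM} for periodic media with a Diophantine normal. Theorem~\ref{thm3} gives one RVE scheme that reaches the exponent $\beta$ for every ensemble and in every dimension. For short-range ensembles, other schemes that approach or attain $d/2$ are known \cite{GH,Mo}.

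\head{Application to particular ensembles.}
Computing $\beta$ is a problem in probability alone. Short arguments recover the exponent $d/2$ for short-range media and Kozlov's infinite exponent for smooth Diophantine quasi-periodic media. They also give exponents that, to our knowledge, are new.

For smooth functions of a Gaussian field, the results of \cite{GNO,AK,DFG} rely on pointwise decay of the covariance. We find the sharp exponent for an arbitrary smooth covariance, which need not even tend to zero. For monochromatic random waves, which underlie Cahn's model of spinodal microstructures \cite{Ca}, it is $(d-1)/2$. This is twice the exponent given by \cite[Theorem~1]{GNO}. For media generated by Poisson $j$-flats we obtain $(d-j)/2$, the law known for the volume fraction \cite{Je} and studied numerically for fibre networks in \cite{DFJ}.

Our results concern exponents. They lose an arbitrarily small power, they control all polynomial moments but not exponential ones, and their constants are not explicit. For the classical ensembles the works cited above are more precise in these respects.

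\head{Notation.}
Let $d\ge2$. We use scalar notation, but all arguments apply to systems. The expectation is $\en\cdot$ and $\|\cdot\|_p=\en{|\cdot|^p}^{1/p}$, always with $2\le p<\infty$. We write $\tau_x\omega=\omega(\cdot+x)$, $\HH=\{x_1>0\}$, $\Box_z=z+[0,1)^d$, $w_L=L^{-d}w(\cdot/L)$ and
\[
|V|_U=\Big(\fint_U|V|^2\Big)^{1/2},\qquad \tn V_p=\sup_{z\in\Z^d}\big\||V|_{\Box_z}\big\|_p .
\]
We fix an even function $0\le\rho\in C_c^\infty(B_{1/2})$ of integral one and put $\eta=\rho*\rho$. The vector $\xi$ is a coordinate direction. Constants in $\lesssim$ may depend on the ensemble, on exponents and on fixed test functions, but not on scales or base points.

\section{Main results and strategy}

\subsection{Setting of our results}
We make two assumptions on the coefficient field.
\begin{itemize}
\item[(A1)] There is $\kappa_0<1$ such that almost surely $|a-\Id|\le\kappa_0$, in the operator norm.
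\item[(A2)] The law of $\tau_xa$ does not depend on $x\in\R^d$.
\end{itemize}
Assumption (A1) is uniform ellipticity up to a constant factor: if $|a|\le1$ and $a\ge\lambda$, then $|\lambda a-\Id|^2\le1-\lambda^2$. As usual, $\nabla\phi$ is the unique solution of \eqref{corr} in the $L^2$-closure of the gradients of stationary fields, and $\bar a\xi=\en{a(\xi+\nabla\phi)}$. The \emph{homogenization exponents} are
\[
\alpha_p(a)=\sup\Big\{\gamma\ge0:\ \Big\|\int w_L\,(J-\en J)\Big\|_p=O(L^{-\gamma})\ \text{ for all }w\in C_c^\infty\text{ and all }\xi\Big\}
\]
and $\alpha=\inf_p\alpha_p$, with $\sup\emptyset=0$.

\head{Observables.}
Let $X$ be the space of bounded fields on $\R^d$ with values in a given finite-dimensional space, with the Borel sets of $L^1_{\rm loc}$. A map $f$ from $X$ to a normed space is \emph{smooth} if it is infinitely Fr\'echet differentiable on $L^\infty(B_n)$ for each $n$. For $\mathbf z=(z_1,\dots,z_j)\in(\Z^d)^j$, let $|\partial_{\mathbf z}f|$ be the supremum of $|D^jf(\omega)[h_1,\dots,h_j]|$ over all compactly supported $\omega$ and all $|h_i|\le1_{\Box_{z_i}}$. Set
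\begin{equation}\label{norm}
[f]_k=\sum_{j=0}^k\ \sum_{\mathbf z\in(\Z^d)^j}|\partial_{\mathbf z}f| .
\end{equation}
An \emph{observable} is a measurable smooth map $f:X\to\R$ with $[f]_k<\infty$ for all $k$ and $f(\omega1_{B_n})\to f(\omega)$ for all $\omega$. The observables form a Fr\'echet space $\A$. Examples are $\Phi(\int g_1\omega,\dots,\int g_n\omega)$ with $\Phi\in C_b^\infty$ and $g_i\in L^1$.

\head{Ergodic exponents.}
For a uniformly bounded stationary field $\omega$ we put
\[
\beta_p(\omega)=\sup\Big\{\gamma\ge0:\ \Big\|\int w_L(x)\big(f(\tau_x\omega)-\en f\big)dx\Big\|_p=O(L^{-\gamma})\ \text{ for all }f\in\A,\ w\in C_c^\infty\Big\}
\]
and $\beta=\inf_p\beta_p$. By the uniform boundedness principle, for each $\gamma<\beta_p$ there is $k$ such that
\begin{equation}\label{erg}
\Big\|\int w_L(x)\big(f(\tau_x\omega)-\en f\big)dx\Big\|_p\lesssim[f]_k\,L^{-\gamma}\qquad(f\in\A,\ L\ge1).
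\end{equation}
Here $k$ does not depend on $w$: for supports in a fixed ball the constant is controlled by $\|w\|_{C^k}$. To verify \eqref{erg} it suffices to treat \emph{local} observables, which depend on $\omega$ in a bounded set. Indeed, passing from $f$ to $f(\cdot\,1_{B_n})$ does not increase \eqref{norm}.

Near a boundary the observable may also depend on the distance to the boundary. We define $\beta_p^\HH\le\beta_p$ and $\beta^\HH$ in the same way, with $f_{x_1}(\tau_x\omega)-\en{f_{x_1}}$ as the integrand. Here $(f_t)_{t\in\R}$ is a jointly measurable family of observables for which all sums \eqref{norm} are finite when each $|\partial_{\mathbf z}f|$ includes a supremum over $t$. The remarks on \eqref{erg} apply to families as well.

\subsection{Theorem \ref{thm1}: The two exponents coincide}

\begin{theorem}\label{thm1}
{\rm(i)} Assume (A1), (A2) and $\beta(a)>0$. Then $\alpha_p(a)\ge\beta_p(a)$ for every $p$.

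{\rm(ii)} Let $\omega$ be any uniformly bounded stationary field. If $A$ is a matrix of observables and $a(x)=A(\tau_x\omega)$ satisfies (A1), then $\alpha(a)\ge\beta(\omega)$. Conversely, for every $f$ in a dense $G_\delta$ subset of $\A$ and almost every real $t$ with $|t|\sup|f|<1$, the scalar medium $a(x)=1+tf(\tau_x\omega)$ satisfies
\[
\alpha(a)=\beta(\omega).
\]
If $\beta(\omega)>0$, it also satisfies $\alpha_p(a)=\beta_p(\omega)$ for all integers $p\ge2$.
\end{theorem}

Bounds on averages of $J$ are the usual input for estimates on the growth of the corrector and on the two-scale expansion. We refer to \cite{GNO,AK} for these deductions.

\subsection{Theorem \ref{thm2}: Decay of the boundary layer}

\begin{theorem}\label{thm2}
Assume (A1), (A2) and $\beta(a)>0$. Almost surely the problem
\[
-\nabla\cdot a\nabla\theta=0\ \text{ in }\HH,\qquad\theta=\phi\ \text{ on }\partial\HH
\]
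has exactly one solution for which $|\nabla\theta|_{B_R\cap\HH}$ decays algebraically in $R$. For every $p$ and every $\gamma<\beta_p^\HH(a)$,
\[
\big\||\nabla\theta|_{B_1(x)\cap\HH}\big\|_p\lesssim(1+x_1)^{-\gamma}\qquad(x\in\HH).
\]
\end{theorem}

\subsection{Theorem \ref{thm3}: An RVE method for all ensembles}
For $L\ge3$ put $R=L/(\log L)^2$. Let $v\in H^1_0((-L,L)^d)$, extended by zero, solve
\[
R^{-2}\eta_R*v-\nabla\cdot a(\xi+\nabla v)=0\ \text{ in }(-L,L)^d,\qquad\text{and set}\quad\bar a^L\xi=\int\eta_R\,a(\xi+\nabla v).
\]
This problem is always well posed and uses no knowledge of the ensemble.

\begin{theorem}\label{thm3}
Assume (A1), (A2) and $\beta(a)>0$. For every $p$ and every $\gamma<\beta_p(a)$,
\[
\|\bar a^L-\bar a\|_p\lesssim L^{-\gamma},\qquad|\en{\bar a^L}-\bar a|\lesssim L^{-2\gamma}.
\]
\end{theorem}

\subsection{Theorem \ref{thm4}: Values of the exponent}
We call an exponent $\gamma$ \emph{sharp for} a scalar field $m$ with $|m|\le1$ if, for almost every $t\in(-1,1)$, we have $\alpha_p(1+tm)=\gamma$ for all $p$.

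\begin{theorem}\label{thm4}
Assume (A1) and (A2).
\begin{itemize}
\item[(a)] If $a$ has a finite range of dependence, or satisfies the spectral gap inequality (A3) of \cite{BFJR}, then $\beta\ge\beta^\HH\ge d/2$.
\item[(b)] Let $a(x)=A(u+Tx)$, with $A$ smooth on the torus $\mathbb T^N$, $u$ uniformly distributed and $T$ linear. If $|T^*n|\gtrsim|n|^{-C}$ for $n\in\Z^N\setminus\{0\}$, then $\beta=\infty$. If this bound holds for the part of $T^*n$ tangential to $\partial\HH$, then $\beta^\HH=\infty$.
\item[(c)] Consider a stationary Poisson process of affine $j$-flats, $0\le j<d$, with locally finite nonzero intensity. If $a(x)$ depends only on the flats that meet $B_1(x)$, then $\beta\ge\beta^\HH\ge(d-j)/2$. This exponent is sharp for the indicator of the $1$-neighbourhood of the flats.
\item[(d)] Let $a(x)=A(Z(x))$, where $A\in C_b^\infty$ and $Z$ is a centred stationary Gaussian field with variance one, smooth covariance and spectral measure $\mu$. Then
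\[
\beta\ge\tfrac12\min\{s_1,s_2\},\qquad s_1=\liminf_{r\to0}\frac{\log\mu(B_r)}{\log r},\quad s_2=\liminf_{r\to0}\frac{\log(\mu*\mu)(B_r)}{\log r}.
\]
This exponent is sharp for $m=A(Z)$ if $A$ is scalar, $|A|\le1$, and its first and second Hermite coefficients are nonzero.
\end{itemize}
\end{theorem}

In (d), a square-integrable covariance together with $\mu(B_r)\lesssim r^d$ already gives the central limit exponent $d/2$. For monochromatic waves $\mu$ is uniform on a sphere, so $s_1=\infty$ and $s_2=d-1$. If $\mu$ is a product of centred middle-third Cantor measures, the field is not mixing, and the exponent is $d\log2/(2\log3)$.

\subsection{Strategy}
The derivative of $J(0)$ with respect to $a(z)$ involves the mixed second derivative of the Green function. For typical $a$ this decays like $|z|^{-d}$, which is almost summable. This is the mechanism behind the sensitivity estimates of \cite{GO1,GNO}. The norm \eqref{norm}, however, takes the worst coefficient field for each $z$, and for such fields the decay is much slower.

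We therefore construct a smooth map $a\mapsto\tilde a$ with two properties. With overwhelming probability it does not change $a$ in a very large ball. And for \emph{every} input, $\tilde a$ is close to $\bar a$ in the sense of homogenization above a mesoscopic scale. A screened corrector of $\tilde a$ then defines observables of subpolynomial norm, to which \eqref{erg} applies. A single application gives the full exponent.

The map replaces $a$ by $\bar a$ in bad cubes. Replacing bad regions is a familiar device for random walks in random environments \cite{BZ}. Here it must be done smoothly, and the obvious interpolation fails, since $(1-s)a+s\bar a$ does not homogenize to $\bar a$. Instead we move an interface between $\bar a$ and $a$ across the cube, to a position that depends smoothly on how bad the cube is.

The converse uses the analytic dependence on the contrast $t$, known from \cite{GP}, and potential theory in the $t$-plane. For the boundary layer we adapt the iteration of \cite{BFJR}, which treats fluctuations and expectation separately.

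\section{Arguments for our main results}

\subsection{The screened problem and two propositions}
Fix $\kappa\in(\kappa_0,1)$ and let $\M$ be the convex set of coefficient fields with $|b-\Id|\le\kappa$. For $b\in\M$, $R\ge1$ and an open set $D$, consider
\begin{equation}\label{scr}
R^{-2}\eta_R*u-\nabla\cdot b\nabla u=\nabla\cdot g+R^{-1}h\ \text{ in }D,\qquad u=0\ \text{ outside }D,
\end{equation}
where $u$ is locally in $H^1_0(D)$. We write $\G_R^D[b](g,h)=(\nabla u,u/R)$. Unlike a massive term, the first term acts only on long waves, so our error estimates do not saturate. Similar terms occur in block spin transformations \cite{GK}, and as constraints in \cite{MP}. The next lemma is proved in the appendix.

\begin{lemma}\label{energy}
For data $V=(g,h)$ of polynomial growth in $L^2$, \eqref{scr} has a unique solution of polynomial growth. For some $c>0$ the following hold.
\begin{itemize}
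\item[(a)] $\|e^\Phi\G V\|_{L^2}\lesssim\|e^\Phi V\|_{L^2}$ whenever $|\nabla\Phi|\le c/R$.
\item[(b)] If two triples $(b,D,V)$ agree in $B_L(x)$, $L\ge4R$, then the difference $U$ of the two fields $\G V$ satisfies $\|U\|_{L^2(B_R(x))}\lesssim e^{-cL/R}\|U\|_{L^2(B_L(x))}$.
\item[(c)] $\G[b']-\G[b]=\G[b'](b'-b)\G[b]$, where a matrix field $b$ acts by $(g,h)\mapsto(bg,0)$. In particular $\G[b]$ is analytic in $b\in L^\infty$, and $b\mapsto\G[b]V$ is continuous from $\M\subset L^1_{\rm loc}$ to $L^2_{\rm loc}$.
\end{itemize}
\end{lemma}

For the solution with data $(b\xi,0)$ we set $J_R^D[b]=(\nabla u,b(\xi+\nabla u))$. By (a), $|(\nabla u,u/R)|_{B_R(x)}\lesssim1$. When $b=a$, we call this solution $\phi_R$ if $D=\R^d$ and $\psi_R$ if $D=\HH$. The superscript $\R^d$ is omitted.

For a field $V$ and an operator $S$ on $L^2(\R^d)$ that depend smoothly on $\omega\in X$, put
\[
\br V_k=\sup_y\,[1_{\Box_y}V]_k,\qquad\br S_k=\sup_y\sum_z\,[1_{\Box_y}S1_{\Box_z}]_k ,
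\]
using the $L^2$ norm and the operator norm respectively. Coefficient fields count as multiplication operators. The Leibniz rule and the identity $\partial\G=\G(\partial b)\G$ give
\begin{equation}\label{leib}
\br{SV}_k\lesssim\br S_k\br V_k,\qquad\br{\G[b]}_k\lesssim\big(1+\br{\G[b]}_0\big)^{k+1}\big(1+\br b_k\big)^k .
\end{equation}
Unless stated otherwise, $D$ is now $\R^d$ or a half-space $D_t=\{x_1>-t\}$. For objects that depend on $D$, each term of \eqref{norm} includes a supremum over $D$.

\begin{proposition}\label{repair}
Assume (A1), (A2) and $\beta(a)>0$. Let $\delta>0$ and $k,M\in\mathbb N$. For each $R\ge1$ there is a smooth map $\tilde a:X\to\M$, continuous in $L^1_{\rm loc}$ and with $\br{\tilde a}_j<\infty$ for all $j$, such that:
\begin{itemize}
\item[(i)] $\tilde a(a)=a$ in $B_{R^2}$, except on an event of probability $\lesssim R^{-M}$;
\item[(ii)] $\br{\tilde a}_k+\br{\G_R^D[\tilde a]}_k\lesssim R^\delta$;
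\item[(iii)] if $\nabla\cdot\tilde a\nabla u=0$ in $B_R\cap D$ and $u=0$ in $B_R\setminus D$, then $|\nabla u|_{B_1}\lesssim R^\delta|\nabla u|_{B_R}$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{lower}
Let $m$ be a stationary real field with $|m|\le1$. Suppose that, for some $w\in C_c^\infty$, $\|\int w_L(m-\en m)\|_p\ge L^{-\gamma_1}$ along a sequence $L\to\infty$. Let $\gamma_0\in[0,\infty)$, and assume either $\gamma_0=0$, or $\beta(m)>0$ and $\gamma_0\le\beta_p(m)$. Then for $0<s<1$, in the sense of upper integrals,
\[
\int_{-s}^s\big(\alpha_p(1+tm)-\gamma_0\big)\,dt\le C(s)\,(\gamma_1-\gamma_0),
\]
where $C(s)$ depends only on $s$.
\end{proposition}

These are proved in Sections~\ref{sec:repair} and \ref{sec:lower}. To apply \eqref{erg} to fields that are only square-integrable, we use the following lemma.

\begin{lemma}\label{avg}
Let $V:X\to L^2(\Box_0)$ be smooth and continuous in $L^1_{\rm loc}$, with $[V]_j<\infty$ for all $j$. Let $\gamma<\beta_p(a)$ and let $k$ be as in \eqref{erg}. Then
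\[
Y=\int\!\!\int_{\Box_0}w_L(x+y-x_0)\,V(\tau_xa)(y)\,dy\,dx\qquad\text{satisfies}\qquad\|Y-\en Y\|_p\lesssim[V]_k\,L^{-\gamma}.
\]
For $\gamma<\beta_p^\HH(a)$ the same holds with a measurable family $V_{x_1}$ in place of $V$.
\end{lemma}

\begin{proof}
By stationarity, and after shifting the index of the family, $x_0=0$. Expand $w_L(x+y)$ in $y$ to an order larger than $\gamma$. The remainder contributes $O([V]_0L^{-\gamma})$. The term with multi-index $\iota$ is a multiple of the average of the observable $\int_{\Box_0}y^\iota V\,dy$ with weight $L^{-|\iota|}(\partial^\iota w)_L$. Now apply \eqref{erg}.
\end{proof}

\begin{corollary}\label{cor}
Assume (A1), (A2) and $\beta(a)>0$, and let $\delta,M>0$. If the random field $V$ satisfies $|V|\lesssim1$ almost surely, then
\begin{equation}\label{ann}
\tn{\G_R^D[a]V}_p\lesssim R^\delta\tn V_p+R^{-M}.
\end{equation}
If $D=\R^d$ and $\gamma<\beta_p$, or $D=\HH$ and $\gamma<\beta_p^\HH$, then
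\begin{equation}\label{fluc}
\big\|w_L*\big(J_R^D[a]-\en{J_R^D[a]}\big)(x)\big\|_p\lesssim R^\delta L^{-\gamma}\qquad(1\le L\le R).
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $R$ is large. Compare the solutions for $a$ and $\tilde a=\tilde a(a)$ on $\Box_0$. If $\tilde a=a$ in $B_{R^2}$, they differ by $O(R^Ce^{-cR})$, by Lemma~\ref{energy}(b). In any case both are $O(R^{d/2})$. Hence, for any $M$ and uniformly in $D$,
\begin{equation}\label{same}
\big\||\G_R^D[a]V-\G_R^D[\tilde a]V|_{\Box_0}\big\|_p+\big\||J_R^D[a]-J_R^D[\tilde a]|_{\Box_0}\big\|_p\lesssim R^{-M}.
\end{equation}
By (ii), $|\G_R^D[\tilde a]V|_{\Box_0}\le\sum_zK_z|V|_{\Box_z}$ with deterministic $K_z$ and $\sum K_z\lesssim R^\delta$. This gives \eqref{ann} on $\Box_0$, and on every other cell by translation.

For \eqref{fluc}, note that $J_R^\HH[a](x+y)=J_R^{D_{x_1}}[\tau_xa](y)$. By \eqref{same}, an average of $J_R^\HH[a]$ therefore differs by $O(R^{-M})$ in $\|\cdot\|_p$ from the variable $Y$ of Lemma~\ref{avg} for the family $V_t=1_{\Box_0}J_R^{D_t}[\tilde a]$. This family is continuous in $(t,\omega)$, by Lemma~\ref{energy}(c) and the continuity of translations. It satisfies $[V]_k\lesssim R^{3\delta}$ by (ii) and \eqref{leib}. The whole space is treated in the same way.
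\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\

\head{Step 1: Proof of (i).}
Fix $0<\gamma<\beta_p(a)$. Factors $R^\delta$ are absorbed by starting from a slightly larger $\gamma$. Let $q_R=a(\xi+\nabla\phi_R)$, so that $R^{-2}\eta_R*\phi_R=\nabla\cdot q_R$. Every $w\in C_c^\infty$ can be written as $w=(\int w)\,\eta*\eta+\nabla\cdot\zeta$ with $\zeta\in C_c^\infty$. Thus
\[
R^{-1}w_R*\phi_R=\Big(\int w\Big)(\nabla\eta)_R*q_R+\zeta_R*\nabla\phi_R ,
\]
with scalar products understood. Both terms have expectation zero, since $\phi_R$ is stationary. Then \eqref{fluc} gives
\begin{equation}\label{low}
\|R^{-1}w_R*\phi_R(x)\|_p\lesssim R^{-\gamma}.
\end{equation}
The difference $\phi_{2R}-\phi_R$ solves \eqref{scr} with $g=0$ and the bounded datum
\begin{equation}\label{diff}
h=R^{-1}\eta_R*\phi_{2R}-(4R)^{-1}\eta_{2R}*\phi_{2R}.
\end{equation}
By \eqref{ann} and \eqref{low}, $\tn{\nabla\phi_{2R}-\nabla\phi_R}_p\lesssim R^{-\gamma}$. So the stationary gradients $\nabla\phi_{2^nR}$ converge. Their limit solves \eqref{corr} and is therefore $\nabla\phi$. We obtain
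\begin{equation}\label{conv}
\tn{\nabla\phi-\nabla\phi_R}_p\lesssim R^{-\gamma}.
\end{equation}
Combining \eqref{conv} and \eqref{fluc} with $R=L$ shows that $\alpha_p(a)\ge\gamma$.

\head{Step 2: The ergodic exponent of a derived field.}
Let $(S\omega)(x)$ be $A(\tau_x\omega)$ with $A$ a matrix of observables, or $A(\omega(x))$ with $A\in C_b^\infty$. A translated cell meets at most $2^d$ cells, so $\br S_k<\infty$ for all $k$. If $f$ is a local observable, then $f\circ S$ is an observable, and the chain rule gives $[f\circ S]_k\lesssim[f]_k(1+\br S_k)^k$. Since $S$ commutes with translations, \eqref{erg} yields
\begin{equation}\label{factor}
\beta_p(S\omega)\ge\beta_p(\omega).
\end{equation}
With (i), this proves all the lower bounds on $\alpha$ and $\alpha_p$ in (ii).

\head{Step 3: Equality.}
Let $p$ be an integer and let $\gamma_1>\beta_p(\omega)$ be rational. There is $w$ such that the averages of some observable are not $O(L^{-\gamma_1})$. By the Banach--Steinhaus theorem, the observables with this property form a dense $G_\delta$ set. Take $f$ in the intersection of these countably many sets, and let $m(x)=f(\tau_x\omega)/\sup|f|$.

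If $\beta(\omega)>0$ and $\beta_p(\omega)<\infty$, apply Proposition~\ref{lower} with $\gamma_0=\beta_p(\omega)$, which is allowed by \eqref{factor}. The integrand is nonnegative by Step~2. Letting $\gamma_1\downarrow\gamma_0$ shows that it vanishes almost everywhere. If $\beta_p(\omega)=\infty$, Step~2 already gives equality.

If $\beta(\omega)=0$, take $\gamma_0=0$. Then $\int_{-s}^s\alpha(1+tm)\,dt\le C(s)\beta_p(\omega)$, and the right side tends to zero as $p\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm2}}
We write $\nu\in(0,1)$ for an exponent that depends only on $\beta(a)$ and may decrease from line to line.

\head{Step 1: Construction and a suboptimal decay estimate.}
By \eqref{conv}, $\tn{\nabla\phi_R}_p\lesssim1$. With $s=\sqrt R$, write
\[
\phi_R=(\phi_R-\eta_s*\phi_R)+(\eta_s*\phi_R-\eta_R*\eta_s*\phi_R)+\eta_s*\eta_R*\phi_R .
\]
In $\tn\cdot_p$ the first term is $O(s)$, the second is $O(Rs^{-\nu})$ by \eqref{fluc}, and the third is $O(R^{1-\nu})$ by \eqref{low}. Hence $\tn{\phi_R}_p\lesssim\ell:=R^{1-\nu}$.

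Let $\chi(x_1)$ increase linearly from $0$ at $x_1=0$ to $1$ at $x_1=\ell$, and be constant elsewhere. Then $\psi_R-\chi\phi_R$ solves \eqref{scr} in $\HH$ with
\[
g=-1_\HH\,a\nabla((1-\chi)\phi_R),\qquad h=R^{-1}\eta_R*((1-\chi)\phi_R).
\]
Here $\tn g_p\lesssim1$, $g$ is supported in a layer of width $\ell$, and $\tn h_p\lesssim\ell/R$. Lemma~\ref{energy}(a) and Minkowski's inequality give $\||\psi_R/R|_{B_R(x)}\|_p\lesssim(\ell/R)^{1/2}$ for all $x$.

The difference $\psi_{2R}-\psi_R$ solves \eqref{scr} in $\HH$ with the datum \eqref{diff} formed from $\psi_{2R}$. By \eqref{ann}, $\psi_R$ converges along dyadic $R$ to a function $\psi$, with
\begin{equation}\label{convH}
\tn{\nabla\psi-\nabla\psi_R}_p\lesssim R^{-\nu},\qquad\tn{\nabla\psi}_p\lesssim1 .
\end{equation}
The limit is stationary under tangential shifts, vanishes outside $\HH$, and solves the corrector equation in $\HH$. Put $\theta=\phi-\psi$. For $R\sim\sqrt{x_1}$, Lemma~\ref{energy}(b) shows that $\nabla\phi_R-\nabla\psi_R$ is superpolynomially small near $x$. Together with \eqref{conv} and \eqref{convH} this gives, for every $p$,
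\begin{equation}\label{sub}
\big\||\nabla\theta|_{B_1(x)\cap\HH}\big\|_p\lesssim(1+x_1)^{-\nu}.
\end{equation}

\head{Step 2: Averages of $\nabla\theta$.}
We claim that for $\gamma<\beta_p^\HH$ and $1\le s<x_1$,
\begin{equation}\label{weak}
\|\eta_s*\nabla\theta(x)\|_p\lesssim s^{-\gamma}+s^{-\nu}\big\||\nabla\theta|_{B_s(x)}\big\|_2 .
\end{equation}
The fluctuation is $O(s^{-\gamma})$. To see this, use \eqref{conv} and \eqref{convH} with $R$ a large power of $s$, and then \eqref{fluc} with $\delta$ small.

We turn to the expectation. Since $\en{\nabla\phi}=0$ and $\en\psi$ depends only on $x_1$, the vector $\en{\nabla\theta}$ is parallel to $e_1$. The field $\en{a\nabla\theta}$ is divergence-free and depends only on $x_1$. Its normal component is thus constant, and it is zero by \eqref{sub}. By the ellipticity of $\bar a$,
\[
|\en{\eta_s*\nabla\theta}|\lesssim\big|\big\langle\eta_s*\big(e_1\cdot(a-\bar a)\nabla\theta\big)\big\rangle\big| .
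\]
Let $\phi^*$ be the corrector of $a^*$ in the direction $e_1$, and let $j^*=a^*(e_1+\nabla\phi^*)-\bar a^*e_1$. We use the identity $e_1\cdot(a-\bar a)\nabla\theta=j^*\cdot\nabla\theta-\nabla\phi^*\cdot a\nabla\theta$, familiar from the homogenization commutator \cite{DO}. Both $j^*$ and $a\nabla\theta$ are divergence-free. So with $\zeta=\eta_s(x-\cdot)$ and any constants $c,c'$,
\begin{equation}\label{comm}
\int\zeta\,e_1\cdot(a-\bar a)\nabla\theta=-\int(\theta-c)\nabla\zeta\cdot j^*+\int(\phi^*-c')\nabla\zeta\cdot a\nabla\theta .
\end{equation}
For $\ell\le s$, Poincar\'e's inequality applied to $\eta_\ell*u$ gives, on concentric balls,
\begin{equation}\label{poin}
s^{-1}\inf_c|u-c|_{B_s}\lesssim\tfrac\ell s|\nabla u|_{B_{s+\ell}}+|\eta_\ell*\nabla u|_{B_s}.
\end{equation}
Take $\ell=\sqrt s$ and apply this to $\phi^*$. In the first integral on the right of \eqref{comm}, split off $\eta_\ell*j^*$, and in the remaining part move the convolution onto $(\theta-c)\nabla\zeta$. It follows that \eqref{comm} is bounded by a multiple of
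\[
\Big(\tfrac\ell s|(\nabla\phi^*,j^*)|_{B_{2s}(x)}+|\eta_\ell*(\nabla\phi^*,j^*)|_{B_s(x)}\Big)|\nabla\theta|_{B_s(x)} .
\]
By Theorem~\ref{thm1}(i) for $a^*$, the bracket is $O(s^{-\nu})$ in $\|\cdot\|_2$. The Cauchy--Schwarz inequality now proves \eqref{weak}.

\head{Step 3: Iteration.}
For $t\ge8$ let $\Lambda(t)=\sup_{x_1\ge t}\||\nabla\theta|_{B_{x_1/8}(x)}\|_p$, which is bounded by \eqref{sub}. Put $S=x_1/8$ and $s=S^{1-\delta}$. We combine Caccioppoli's inequality, \eqref{poin} on $B_{2S}(x)$ with mollification scale $s$, and the square of \eqref{weak} averaged over $B_{2S}(x)$. The result is
\[
\big\||\nabla\theta|_{B_S(x)}\big\|_p\lesssim(S^{-\delta}+s^{-\nu})\big\||\nabla\theta|_{B_{3S}(x)}\big\|_p+s^{-\gamma}.
\]
For small $\delta$, a covering gives $\Lambda(t)\lesssim t^{-\delta}\Lambda(t/2)+t^{-(1-\delta)\gamma}$. After finitely many iterations, $\Lambda(t)\lesssim t^{-(1-\delta)\gamma}$.

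\head{Step 4: Conclusion.}
Apply Proposition~\ref{repair}(i) and (iii) around $x$, with $R=x_1/8$. Outside an event of probability $O(R^{-M})$ we have $|\nabla\theta|_{B_1(x)}\lesssim R^\delta|\nabla\theta|_{B_R(x)}$. On that event we use H\"older's inequality and \eqref{sub}. As $\delta$ and $M$ are arbitrary, the decay estimate follows.

By \eqref{sub} and the Borel--Cantelli lemma, $|\nabla\theta|_{B_R\cap\HH}$ decays algebraically almost surely. The same lemma shows that, almost surely, (iii) holds for $a$ itself around every rational point, for every rational $\delta>0$ and all large dyadic $R$. Applied to the difference of two solutions, this gives uniqueness. \qed

\subsection{Proof of Theorem \ref{thm3}}
By Lemma~\ref{energy}(b), $\bar a^L\xi$ differs from $\int\eta_Rq_R$ by $O(L^Ce^{-c(\log L)^2})$. The first estimate follows from \eqref{fluc} and \eqref{conv}. For the second, let $\phi^*,\phi_R^*$ be the correctors of $a^*$ in a direction $\xi'$. Test the equation of $\phi^*$ with $\nabla(\phi_R-\phi)$, and the equations of $\phi_R$ and $\phi$ with $\phi_R^*$. This gives
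\[
\xi'\cdot(\en{q_R}-\bar a\xi)=\en{\nabla(\phi_R^*-\phi^*)\cdot a\nabla(\phi_R-\phi)}+R^{-2}\en{(\rho_R*\phi_R^*)(\rho_R*\phi_R)} .
\]
Both terms are $O(R^{-2\gamma})$, by \eqref{conv} and \eqref{low}. The logarithms are absorbed by starting from a larger $\gamma$. \qed

\section{Argument for Proposition \ref{repair}: Smooth replacement of the coefficient field}\label{sec:repair}

\subsection{Estimates for nearly homogeneous fields}
In this subsection $\bar a\in\M$ is any constant matrix. We call $b\in\M$ \emph{$\eps$-homogeneous on a cube} $Q$ if for each $\xi$ there is $\psi\in H_0^1(Q)$ with
\begin{equation}\label{hom}
\Big|\fint_Q\big(b(\xi+\nabla\psi)-\bar a\xi\big)\cdot\nabla\zeta\Big|\le\eps|\nabla\zeta|_Q\qquad\text{for all }\zeta\in H^1(Q).
\end{equation}
We call $b$ \emph{$(\eps,r)$-homogeneous} if this holds on every cube $r\Box_z$, $z\in\Z^d$.

\begin{lemma}\label{green}
For every $\delta\in(0,1)$ there is $\eps>0$ such that the following holds for all $r,R\ge1$, all $(\eps,r)$-homogeneous $b$ and all $D$. If $-\nabla\cdot b\nabla u=F$ in $B_s(y)\cap D$ and $u=0$ in $B_s(y)\setminus D$, then for $1\le\sigma\le s$
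\begin{equation}\label{morrey}
|\nabla u|_{B_\sigma(y)}\lesssim r^{d/2}s^\delta E(s),\qquad E(s):=|\nabla u|_{B_s(y)}+s\|F\|_{L^\infty(B_s(y))} .
\end{equation}
Moreover,
\begin{equation}\label{kernel}
\|1_{\Box_y}\G_R^D[b]1_{\Box_z}\|\lesssim r^dR^{2\delta}\,\big(1+\min\{|y-z|,R\}\big)^{-d}\,e^{-c|y-z|/R}.
\end{equation}
The sum over $z$ of the right side of \eqref{kernel} is $O(r^dR^{3\delta})$.
\end{lemma}

\begin{proof}
\emph{Step 1: $H$-convergence.} Let $b_n$ be $\eps_n$-homogeneous on the cubes of a grid of mesh $r_n$, where $\eps_n,r_n\to0$. Glue the functions in \eqref{hom} to a function $\psi_n\in H^1_{\rm loc}$. The choice $\zeta=\psi$ shows that $|\nabla\psi_n|_Q\lesssim1$ on each cube, so $\psi_n\rightharpoonup0$. Let $j_n=b_n(\xi+\nabla\psi_n)-\bar a\xi$. Affine $\zeta$ show that $j_n$ has mean $O(\eps_n)$ on each cube, so $j_n\rightharpoonup0$. Summing \eqref{hom} over the cubes shows that $\nabla\cdot j_n\to0$ in $H^{-1}_{\rm loc}$. Hence every $H$-limit point of $(b_n)$ equals $\bar a$. Thus $b_n$ $H$-converges to $\bar a$, and $b_n^*$ to $\bar a^*$.

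\emph{Step 2: Proof of \eqref{morrey}, for $b$ and for $b^*$.} We use the compactness method of Avellaneda and Lin \cite{AL}. We claim that there are $\tau\in(0,\frac18)$ and $\eps>0$ such that $E(\tau s)\le\tau^{-\delta}E(s)$ whenever $s\ge r/\eps$.

Fix $\tau$ and consider counterexamples with $\eps_n\to0$, rescaled so that $y=0$, $s=1$ and $E(1)=1$. If the domain contains $B_{1/2}$, subtract from $u_n$ its mean there. Otherwise $u_n$ vanishes on a fixed fraction of $B_1$. In both cases $u_n$ is bounded in $H^1(B_{1/2})$. By Step~1, a subsequence converges weakly to a solution of $-\nabla\cdot\bar a\nabla u=F$ with $|F|\le1$, and with zero data on the limiting flat boundary if there is one. Regularity for constant coefficients gives $|\nabla u|\le C$ in $B_{1/4}$. By strong $L^2$ convergence and the interior or boundary Caccioppoli inequality on $B_{2\tau}$, $\limsup_nE(\tau)\le C'$, with $C'$ independent of $\tau$. This is a contradiction once $\tau^{-\delta}>C'$.

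Iterate the claim down to the scale $r/\eps$. Passing to smaller radii costs a factor $O(r^{d/2})$. This proves \eqref{morrey}. With Poincar\'e's inequality on dyadic balls we deduce, for $\sqrt d\le s\le\sqrt dR$,
\begin{equation}\label{loc}
|(\nabla u,u/R)|_{\Box_y}\lesssim r^{d/2}R^\delta\big(|(\nabla u,u/R)|_{B_s(y)}+s\|F\|_{L^\infty(B_s(y))}\big).
\end{equation}

\emph{Step 3: Proof of \eqref{kernel}.} By Lemma~\ref{energy}(a) we may assume $|y-z|\ge2\sqrt d$. Put $s=\min\{|y-z|/2,\sqrt dR\}$. Let $u$ solve \eqref{scr} with data supported in $\Box_z$ and of $L^2$ norm one. Up to signs of components, the adjoint of $\G[b]$ is $\G[b^*]$. Wherever $g=0$, a solution of \eqref{scr} satisfies the hypothesis of \eqref{loc} with $F=R^{-1}h-R^{-2}\eta_R*u$. Note also that $|\eta_R*u(x)|\lesssim|u|_{B_R(x)}$.

We apply \eqref{loc} around $z$, together with Lemma~\ref{energy}(a), to two adjoint problems. The first has the data $(0,\eta_R(x-\cdot))$, and we use the radius $\sqrt dR$. The second has arbitrary data supported in $B_s(y)$, and we use the radius $s$. By duality,
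\[
|R^{-1}\eta_R*u(x)|\lesssim r^{d/2}R^{\delta-d}e^{-c|x-z|/R},\qquad|(\nabla u,u/R)|_{B_s(y)}\lesssim r^{d/2}R^\delta s^{-d}e^{-c|y-z|/R}.
\]
Inserting these bounds into \eqref{loc} for $u$ around $y$ gives \eqref{kernel}.
\end{proof}

\subsection{Good cubes}
Assume now that $\beta(a)>0$. The observables are dense in $L^2$ of the ensemble, and their averages converge to constants. So $a$ is ergodic. From here on $\bar a$ is its homogenized matrix.

Choose a $C_b^\infty$ map $\pi$ from all matrices into $\{|A-\Id|\le\kappa\}$ that is the identity on $\{|A-\Id|\le\kappa_0\}$. Choose a sequence $g_i\in C_c^\infty((0,1)^d)$ that is dense in $L^2((0,1)^d)$. For $r\ge1$ and $\omega\in X$ define
\[
F_{i,z}(\omega)=r^{-d}\int g_i\big(\tfrac xr-z\big)\big(J_r[\pi(\omega)](x)-(0,\bar a\xi)\big)dx ,
\]
with all directions $\xi$ collected in one vector. Lemma~\ref{energy}(a) gives the crude bound $\br{\G_r[\pi(\omega)]}_0\lesssim r^d$. Hence, by \eqref{leib},
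\begin{equation}\label{crude}
[F_{i,z}]_k\lesssim r^{d(k+1)}.
\end{equation}

\begin{lemma}\label{ld}
For all $i$, $\eps_1>0$ and $M$, we have $\mathbb P[|F_{i,z}(a)|>\eps_1]\lesssim r^{-M}$.
\end{lemma}

\begin{proof}
We may take $z=0$. The functions $\phi_r(r\cdot)/r$ are bounded in $H^1$ on all unit balls, and $a(r\cdot)$ $H$-converges to $\bar a$ almost surely. Any limit point solves \eqref{scr} with $R=1$, $b=\bar a$ and zero data, so it vanishes. Thus $F_{i,0}(a)\to0$ almost surely. By boundedness, $\en{F_{i,0}}\to0$ as well.

Let $K$ be the map $g\mapsto\nabla u$ given by $\G_r[\Id]$. Since $\hat\eta\ge0$, its norm on $L^2$ is at most one. By the proof of Lemma~\ref{energy}, its norm on $L^2(e^{-c'|x|/r}dx)$ is $1+O(c')$. For small $c'$, the Neumann series (compare \cite{CN})
\[
\nabla\phi_r=\sum_{n\ge1}\big(K(\pi(a)-\Id)\big)^n\xi
\]
therefore converges geometrically in this space. We truncate it at an order independent of $r$ and $a$, in such a way that the resulting stationary approximation $J'$ of $J_r$ changes $F_{i,0}$ by at most $\eps_1/4$.

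The field $\Id$ is $(0,1)$-homogeneous with respect to itself. So Lemma~\ref{green} gives $\br K_0\lesssim r^\delta$ for every $\delta>0$. As $K$ does not depend on $\omega$ and the order is fixed, \eqref{leib} gives $\br{J'}_k\lesssim r^\delta$ for all $k$ and $\delta$. Fix $0<\gamma<\beta(a)$. Lemma~\ref{avg} yields
\[
\Big\|\int(g_i)_r\,(J'-\en{J'})\Big\|_p\lesssim r^{-\gamma/2}\qquad\text{for every }p.
\]
Markov's inequality with $p$ large concludes the proof.
\end{proof}

In a good cube, an interface between $\bar a$ and the given field can be placed anywhere.

\begin{lemma}\label{curtain}
For every $\eps>0$ there are $\eps_0,\eps_1\in(0,1)$ and $I\in\mathbb N$ with the following property. Suppose that $|F_{i,z}(\omega)|\le\eps_1$ for $i\le I$. Let $s\in\R$, and let $b\in\M$ satisfy, on $r\Box_z$,
\[
b=\bar a\ \text{ where }\tfrac{x_1}r-z_1<s,\qquad b=\pi(\omega)\ \text{ where }\tfrac{x_1}r-z_1>s+\eps_0 .
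\]
Then $b$ is $\eps$-homogeneous on $r\Box_z$.
\end{lemma}

\begin{proof}
By scaling, $r=1$ and the cube is $Q=(0,1)^d$. Let $u$ be the solution that defines $J_1[\pi(\omega)]$, let $\bar u$ be its mean on $Q$, and let $j=\pi(\omega)(\xi+\nabla u)-\bar a\xi$. Then $(\nabla u,j)$ is bounded in $L^2(Q)$, and $\nabla\cdot j=\eta*u$ is bounded in $C^1(Q)$. As $I\to\infty$ and $\eps_1\to0$, the hypothesis forces $(\nabla u,j)\rightharpoonup0$ in $Q$. By compact embeddings,
\[
N:=\|u-\bar u\|_{L^2(Q)}+\|j\|_{H^{-1}(Q)}+\|\nabla\cdot j\|_{L^2(Q)}
\]
then tends to zero, uniformly in $\omega$.

Let $U=Q\cap\{x_1>s+\eps_0\}$. Take $\chi\in C_c^\infty(U;[0,1])$ with $\|\chi\|_{C^2}\lesssim\eps_0^{-2}$, equal to one at the points of $U$ whose distance from $\partial U$ exceeds $\eps_0$. For $\psi=\chi(u-\bar u)$ we have
\[
b(\xi+\nabla\psi)-\bar a\xi=\chi j+(u-\bar u)\,b\nabla\chi+(1-\chi)(b-\bar a)\xi .
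\]
The last term is bounded and vanishes outside a set of measure $O(\eps_0)$. For $\zeta$ of mean zero, we write $\int\chi j\cdot\nabla\zeta=-\int j\cdot\zeta\nabla\chi-\int\chi\zeta\,\nabla\cdot j$. The left side of \eqref{hom} is thus $\lesssim(\eps_0^{1/2}+\eps_0^{-2}N)|\nabla\zeta|_Q$. Choose first $\eps_0$, and then $I$ and $\eps_1$.
\end{proof}

\subsection{Proof of Proposition \ref{repair}}
Let $\delta'>0$ and $r=R^{\delta'}$. Take $\eps$ from Lemma~\ref{green} for the exponent $\delta'$, and $\eps_0,\eps_1,I$ from Lemma~\ref{curtain}. Let $\Theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
s_z(\omega)=4\eps_1^{-2}\sum_{i\le I}|F_{i,z}(\omega)|^2-3
\]
and, for $x\in r\Box_z$,
\[
\tilde a(\omega)(x)=\bar a+\Theta\Big(\frac{x_1/r-z_1-s_z(\omega)}{\eps_0}\Big)\big(\pi(\omega(x))-\bar a\big).
\]
Then $\tilde a\in\M$ by convexity, and $\tilde a$ is continuous in $L^1_{\rm loc}$ by Lemma~\ref{energy}(c).

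If $s_z\ge1$, then $\tilde a=\bar a$ on $r\Box_z$. If $s_z<1$, Lemma~\ref{curtain} applies. So $\tilde a(\omega)$ is $(\eps,r)$-homogeneous for \emph{every} $\omega$. The bound \eqref{kernel} is uniform in $\omega$ and $D$, whence $\br{\G_R^D[\tilde a]}_0\lesssim R^{(d+3)\delta'}$. By \eqref{crude} and the chain rule, $\br{\tilde a}_j\lesssim r^{C(d,j)}$ for all $j$. For $\delta'$ small in terms of $\delta$, $k$ and $d$, (ii) follows from \eqref{leib} and (iii) from \eqref{morrey}.

Finally, $\tilde a(a)=a$ on $r\Box_z$ if $s_z(a)\le-2$. By Lemma~\ref{ld}, this fails with a probability that is smaller than any power of $r$, hence of $R$. A union bound over the $O(R^{2d})$ cubes that meet $B_{R^2}$ proves (i). \qed

\section{Argument for Proposition \ref{lower}: Homogenization is not faster than averaging}\label{sec:lower}

For complex $t$ with $|t|<1$, the field $1+tm$ defines a real system with two components that satisfies (A1). Let $\phi_L^t$ be its screened corrector for $R=L$ and $\xi=e_1$. Put
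\[
Y_L(t)=\int w_L\,m\,(1+\partial_1\phi_L^t),\qquad v_L(t)=\gamma_0+\frac{\log\|Y_L(t)-\en{Y_L(t)}\|_p}{\log L},
\]
where $L$ runs through the given sequence. By Lemma~\ref{energy}, $Y_L$ is holomorphic in $t$ and locally bounded, uniformly in $L$ and in the realization. Hence the $v_L$ are subharmonic and locally uniformly bounded above. Since $\phi_L^0=0$, we have $v_L(0)\ge\gamma_0-\gamma_1$. Up to a constant, $tY_L(t)$ is the difference of two components of $\int w_LJ_L[1+tm]$.

\head{Step 1: An integral bound.}
For $t\ne0$ we have $\limsup_Lv_L(t)\le0$. This follows from boundedness if $\gamma_0=0$, and from \eqref{fluc} and \eqref{factor} otherwise. It extends to $t=0$ by the sub-mean value inequality and Fatou's lemma. By Hartogs' lemma there are $\eps_L\to0$ such that $u_L=\eps_L-v_L\ge0$ on the disc $|t|<(1+s)/2$.

Every nonnegative superharmonic function $u$ on this disc satisfies $\int_{-s}^su\,dt\le C(s)u(0)$. By the Riesz decomposition it suffices to check this for harmonic functions and for Green functions. For harmonic functions, and for Green functions with pole near the boundary, it is Harnack's inequality. For the other poles, the integral is bounded and the value at $0$ is bounded below. Applying this to $u_L$ and using Fatou's lemma, we find
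\begin{equation}\label{fatou}
\int_{-s}^s\liminf_L\,(-v_L(t))\,dt\le C(s)(\gamma_1-\gamma_0).
\end{equation}

\head{Step 2: Removing the screening.}
Fix a real $t\ne0$, and let $\phi$ be the corrector of $1+tm$, normalized by $\eta_L*\phi(0)=0$. Let $0<\gamma<\alpha_p(1+tm)$. Integrating $\eta_L*\nabla\phi$ along a segment gives $\|L^{-1}\eta_L*\phi(x)\|_p\lesssim L^{-\gamma}|x|/L$. The function $\phi_L^t-\phi$ has polynomial growth and solves \eqref{scr} with $g=0$ and $h=-L^{-1}\eta_L*\phi$. By Lemma~\ref{energy}(a),
\[
\big\||\nabla\phi_L^t-\nabla\phi|_{B_L}\big\|_p\lesssim L^{-\gamma},
\]
and likewise on any fixed multiple of $B_L$. Hence $\|Y_L(t)-\en{Y_L(t)}\|_p\lesssim L^{-\gamma}$. So the integrand in \eqref{fatou} is at least $\alpha_p(1+tm)-\gamma_0$. If $\alpha_p(1+tm)=0$, this holds by boundedness. \qed

\section{Argument for Theorem \ref{thm4}: Computation of ergodic exponents}

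Let $f$ be a local observable, or a family of observables depending on a common bounded set, with $[f]_k\le1$ for some large $k$. Then $F(\omega)=\int w_L(x)f_{x_1}(\tau_x\omega)\,dx$ is a local observable with $[F]_k\lesssim1$. Differentiating under the integral gives
\begin{equation}\label{spread}
c_z:=|\partial_zF|+\sum_{z'}|\partial_{z,z'}F|\lesssim L^{-d}\sum_{|y-z|\le CL}n_y,\qquad\text{where } n_y\ge0,\quad\sum_yn_y\le1 .
\end{equation}
In particular $c_z\lesssim L^{-d}$ and $\sum c_z\lesssim1$. We have to bound $\|F-\en F\|_p$. To show that a lower bound $\gamma_0>0$ for $\beta(m)$ is sharp, it suffices to verify the hypothesis of Proposition~\ref{lower} for $p=2$ and every $\gamma_1>\gamma_0$.

\subsection{Short-range dependence}
The spectral gap inequality extends to higher moments \cite[Section~4]{BFJR}. It gives $\|F-\en F\|_p\lesssim(\sum c_z^2)^{1/2}\lesssim L^{-d/2}$.

Now suppose that the range of dependence is less than an integer $\ell_0$. In this paragraph the suprema in \eqref{norm} are restricted to $|\omega|\le2$. For an integer $\ell>\ell_0$ and $v\in\{1,\dots,\ell\}^d$, let $U_v=v+\ell\Z^d+[0,\ell-\ell_0)^d$ and $P_vF(\omega)=F(\omega1_{U_v})$. If some cell of $\mathbf z$ lies outside $U_v$, then $\partial_{\mathbf z}P_vF=0$. Otherwise
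\[
|\partial_{\mathbf z}(F-P_vF)|\lesssim\sum_{z'\notin U_v}|\partial_{z',\mathbf z}F| .
\]
A given cell lies outside $U_v$ for a fraction $O(1/\ell)$ of the $v$. Averaging over $v$, we find some $v$ with $[F-P_vF]_{k-1}\lesssim\ell^{-1}[F]_k$. We repeat this with $F_0=F$ and $F_{i+1}=F_i-P_{v_i}F_i$, and obtain
\[
F=\sum_{i<k}P_{v_i}F_i+O(\ell^{-k}),\qquad|\partial_zP_{v_i}F_i|\le2^ic_z .
\]
Each $P_{v_i}F_i$ is a function of the restrictions of $a$ to the cubes of $U_{v_i}$, and these are independent. The bounded differences inequality \cite{McD} gives $\|F-\en F\|_p\lesssim(\ell/L)^{d/2}+\ell^{-k}$. Choosing $\ell\sim L^\delta$ and $k\ge d/\delta$ proves (a).

\subsection{Quasi-periodic media}
The value $f(a)$ is a function of $u\in\mathbb T^N$ with $C^k$ norm $O(1)$, and $f(\tau_xa)$ is the same function at $u+Tx$. Its Fourier series gives, for every $M$,
\[
|F-\en F|\lesssim\sum_{n\ne0}|n|^{-k}(L|T^*n|)^{-M}.
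\]
For $k$ large this is $O(L^{-M})$. For families, integrate first in the tangential variables. This proves (b).

\subsection{Poisson flats}
Let $\Lambda$ be the intensity measure. Adding a flat $P$ changes $F$ by at most
\[
\Delta(P)=C\sum_{\operatorname{dist}(z,P)\le C}c_z .
\]
By \eqref{spread}, $\sup\Delta\lesssim L^{j-d}$ and $\int\Delta\,d\Lambda\lesssim1$. The concentration inequality for Poisson functionals \cite[Proposition~3.1]{Wu} implies
\[
\|F-\en F\|_p\lesssim\sup\Delta+\Big(\int\Delta^2d\Lambda\Big)^{1/2}\lesssim L^{-(d-j)/2}.
\]
For sharpness, let $N_x$ be the set of flats that meet $B_1(x)$. The covariance of $m(x)$ and $m(y)$ is $e^{-2\Lambda(N_0)}(e^{\Lambda(N_x\cap N_y)}-1)\gtrsim\Lambda(N_x\cap N_y)$. So the variance of $\int\eta_Lm$ is $\gtrsim\int H^2d\Lambda$, where $H(P)=\int\eta_L(x)1_{P\in N_x}dx$. We have $\int H\,d\Lambda=\Lambda(N_0)$, and $H$ is supported on a set of measure $O(L^{d-j})$. By the Cauchy--Schwarz inequality, the variance is $\gtrsim L^{j-d}$. This proves (c).

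\subsection{Gaussian media}
Here $f$ does not depend on $x_1$. By the chain rule we may regard $f$ and $F$ as functions of $Z$, and \eqref{spread} remains true. Let $Z',Z''$ be independent copies of $Z$, and let $\mathbb E'$ be the expectation over them. We apply the Gaussian Poincar\'e inequality in $L^p$ to $F$ and then to its derivative, as in \cite{AW}. This gives
\begin{equation}\label{gauss}
\|F-\en F\|_p^2\lesssim\mathbb E'\big|\en{DF}[Z']\big|^2+\sup_\omega\mathbb E'\big|D^2F(\omega)[Z',Z'']\big|^2 .
\end{equation}
By stationarity, $\en{DF}[h]=\int w_L(x)\en{Df}[\tau_xh]\,dx$. On continuous functions, $\en{Df}$ is a measure of bounded mass. So the first term is $\lesssim\int|\hat w(L\zeta)|^2d\mu(\zeta)\lesssim L^{-s}$ for each $s<s_1$.

Let $\mathbf c$ be the covariance of $Z$, and let $\Gamma(z)$ be its $C^{d+1}$ norm on $z+[-2,2]^d$. After a cutoff, $\mathbf c$ is given on $z+[-1,1]^d$ by a Fourier series whose coefficients have absolute sum $O(\Gamma(z))$. Thus on $\Box_z\times\Box_y$ the kernel $\mathbf c(x-x')$ is a sum of products of unimodular functions of $x$ and $x'$, with total weight $O(\Gamma(z-y))$. We use this to compute the expectation first over $Z'$ and then over $Z''$. The second term of \eqref{gauss} is then bounded by a multiple of
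\[
\sum_{z,z',y,y'}|\partial_{z,z'}F|\,|\partial_{y,y'}F|\,\Gamma(z-y)\Gamma(z'-y')\le\sum_{z,y}c_zc_y\Gamma(z-y)^2\lesssim\sup_yL^{-d}\sum_{|z-y|\le CL}\Gamma(z)^2 .
\]
All derivatives of $\mathbf c$ are bounded, so interpolation gives $\Gamma(z)\lesssim\|\mathbf c\|_{L^2(z+[-2,2]^d)}^{1-\delta}$ for every $\delta\in(0,1)$. The spectral measure of $\mathbf c^2$ is $\mu*\mu$. Hence, uniformly in $y$ and for each $s<s_2$,
\[
\fint_{B_{CL}(y)}\mathbf c^2\lesssim\eta_{C'L}*\mathbf c^2(y)\le\int\hat\eta(C'L\zeta)\,d(\mu*\mu)(\zeta)\lesssim L^{-s}.
\]
By Jensen's inequality, the second term of \eqref{gauss} is $O(L^{-(1-\delta)s})$. This proves the lower bound on $\beta$.

For sharpness, keep the first two terms of the Hermite expansion of $m=A(Z)$. By orthogonality, the variance of $\int\eta_Lm$ is $\gtrsim\mu(B_{1/L})+(\mu*\mu)(B_{1/L})$. This proves (d). \qed

\appendix
\section{The screened operator and $H$-convergence}

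\begin{proof}[Proof of Lemma \ref{energy}]
Since $\|u-\rho_R*u\|_{L^2}\le R\|\nabla u\|_{L^2}$, the bilinear form of \eqref{scr} satisfies
\[
R^{-2}\|\rho_R*u\|_{L^2}^2+\int\nabla u\cdot b\nabla u\gtrsim\|(\nabla u,u/R)\|_{L^2}^2\qquad\text{on }H^1_0(D).
\]
The kernel $\eta_R$ has range $R$. So conjugation by $e^\Phi$ with $|\nabla\Phi|\le c/R$ changes the form by $O(c)$ in this norm. For small $c$ the Lax--Milgram theorem applies, and the conjugated solution operator differs from $\G$ by $O(c)$. The weight $\Phi=-c|x|/R$ gives the largest of these weighted spaces, so all the solutions agree. This proves existence, uniqueness and (a).

For (b), let $u$ be the difference of the two solutions. Let $\chi$ be a cutoff that equals one on $B_{L-2R}(x)$ and is supported in $B_{L-R}(x)$. Then $\chi u$ solves \eqref{scr} with
\[
g=-ub\nabla\chi,\qquad h=R^{-1}\big(\eta_R*(\chi u)-\chi\,\eta_R*u\big)-R\nabla\chi\cdot b\nabla u .
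\]
These data vanish in $B_{L-3R}(x)$ and have norm $\lesssim\|U\|_{L^2(B_L(x))}$, so (a) applies. The identity in (c) follows by subtracting the equations. Continuity follows from it by (a) and dominated convergence.
\end{proof}

We have used the following classical facts, which also hold for systems \cite{JKO,Ta}. The set $\M$ is sequentially compact for $H$-convergence. If $b_n$ $H$-converges to $b$, then $b_n^*$ $H$-converges to $b^*$. If in addition $u_n\rightharpoonup u$ in $H^1(U)$ and $\nabla\cdot b_n\nabla u_n$ converges in $H^{-1}_{\rm loc}(U)$, then $b_n\nabla u_n\rightharpoonup b\nabla u$. For stationary ergodic $a$, the fields $a(r\cdot)$ $H$-converge to $\bar a$ almost surely. To see that $H$-limits stay in $\M$, write $|b-\Id|\le\kappa$ as $(1-\kappa^2)|e|^2+|be|^2\le2e\cdot be$ for all $e$, and use the div-curl lemma and weak lower semicontinuity.

\begin{thebibliography}{99}\small
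\bibitem{AW} R.~Adamczak, P.~Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{AGK} S.~Armstrong, A.~Gloria, T.~Kuusi. Bounded correctors in almost periodic homogenization. \emph{Arch. Ration. Mech. Anal.} 222 (2016).
\bibitem{AK} S.~Armstrong, T.~Kuusi. Elliptic homogenization from qualitative to quantitative. arXiv:2210.06488.
\bibitem{AKM} S.~Armstrong, T.~Kuusi, J.-C.~Mourrat. The additive structure of elliptic homogenization. \emph{Invent. Math.} 208 (2017).
\bibitem{AS} S.~Armstrong, C.~Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{AL} M.~Avellaneda, F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BFJR} P.~Bella, J.~Fischer, M.~Josien, C.~Raithel. Boundary layer estimates in stochastic homogenization. arXiv:2403.12911.
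\bibitem{BFJR2} P.~Bella, J.~Fischer, M.~Josien, C.~Raithel. Regularity theorems for random elliptic operators on domains. arXiv:2604.01209.
\bibitem{BZ} E.~Bolthausen, O.~Zeitouni. Multiscale analysis of exit distributions for random walks in random environments. \emph{Probab. Theory Related Fields} 138 (2007).
\bibitem{Ca} J.~W.~Cahn. Phase separation by spinodal decomposition in isotropic systems. \emph{J. Chem. Phys.} 42 (1965).
\bibitem{CN} J.~Conlon, A.~Naddaf. On homogenization of elliptic equations with random coefficients. \emph{Electron. J. Probab.} 5 (2000).
\bibitem{DFJ} J.~Dirrenberger, S.~Forest, D.~Jeulin. Towards gigantic RVE sizes for 3D stochastic fibrous networks. \emph{Int. J. Solids Struct.} 51 (2014).
\bibitem{DFG} M.~Duerinckx, J.~Fischer, A.~Gloria. Scaling limit of the homogenization commutator for Gaussian coefficient fields. arXiv:1910.04088.
\bibitem{DO} M.~Duerinckx, F.~Otto. Higher-order pathwise theory of fluctuations in stochastic homogenization. arXiv:1903.02329.
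\bibitem{GK} K.~Gawedzki, A.~Kupiainen. A rigorous block spin approach to massless lattice theories. \emph{Comm. Math. Phys.} 77 (1980).
\bibitem{GM} D.~G\'erard-Varet, N.~Masmoudi. Homogenization and boundary layers. \emph{Acta Math.} 209 (2012).
\bibitem{GH} A.~Gloria, Z.~Habibi. Reduction in the resonance error in numerical homogenization II: correctors and extrapolation. \emph{Found. Comput. Math.} 16 (2016).
\bibitem{GNO} A.~Gloria, S.~Neukamm, F.~Otto. Quantitative estimates in stochastic homogenization for correlated coefficient fields. \emph{Anal. PDE} 14 (2021).
\bibitem{GO1} A.~Gloria, F.~Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Probab.} 39 (2011).
\bibitem{GO2} A.~Gloria, F.~Otto. The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations. arXiv:1510.08290.
\bibitem{GP} K.~Golden, G.~Papanicolaou. Bounds for effective parameters of heterogeneous media by analytic continuation. \emph{Comm. Math. Phys.} 90 (1983).
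\bibitem{Je} D.~Jeulin. Power laws variance scaling of Boolean random varieties. \emph{Methodol. Comput. Appl. Probab.} 18 (2016).
\bibitem{JKO} V.~Jikov, S.~Kozlov, O.~Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.
\bibitem{Ka} T.~Kanit, S.~Forest, I.~Galliet, V.~Mounoury, D.~Jeulin. Determination of the size of the representative volume element for random composites. \emph{Int. J. Solids Struct.} 40 (2003).
\bibitem{Ko1} S.~Kozlov. Averaging differential operators with almost periodic, rapidly oscillating coefficients. \emph{Mat. Sb.} 107 (1978).
\bibitem{Ko2} S.~Kozlov. Averaging of random operators. \emph{Mat. Sb.} 109 (1979).
\bibitem{MP} A.~M\aa lqvist, D.~Peterseim. Localization of elliptic multiscale problems. \emph{Math. Comp.} 83 (2014).
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989.
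\bibitem{Mo} J.-C.~Mourrat. Efficient methods for the estimation of homogenized coefficients. \emph{Found. Comput. Math.} 19 (2019).
\bibitem{NS} A.~Naddaf, T.~Spencer. Estimates on the variance of some homogenization problems. Preprint, 1998.
\bibitem{PV} G.~Papanicolaou, S.~R.~S.~Varadhan. Boundary value problems with rapidly oscillating random coefficients. In \emph{Random Fields}, North-Holland, 1981.
\bibitem{Ta} L.~Tartar. \emph{The General Theory of Homogenization}. Springer, 2009.
\bibitem{Wu} L.~Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118 (2000).
\bibitem{Yu} V.~Yurinskii. Averaging of symmetric diffusion in a random medium. \emph{Sibirsk. Mat. Zh.} 27 (1986).
\end{thebibliography}

\end{document}
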